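\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}^{n+1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Optimal mapping properties of wavelet transforms]
{Optimal mapping properties of the wavelet transforms in Gelfand-Shilov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find necessary and sufficient conditions, on the wavelet and on all the indices, for the wavelet transform and the wavelet synthesis operator to act between Gelfand-Shilov type spaces. The loss of regularity present in the known continuity theorems disappears for wavelets whose Fourier transforms satisfy an analytic Mikhlin condition, and only for those. This gives a wavelet characterization of Gelfand-Shilov functions with vanishing moments, and a Calder\'on reproducing formula without loss for the full range of indices. We also determine when the reproducing integral converges absolutely. For absolute convergence, some loss is unavoidable with every pair of wavelets.
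\end{abstract}

\maketitle

\section{Introduction}

The wavelet transform $\W_\psi$ converts smoothness, decay and cancellation of a function into localization on the upper half-space, and the synthesis operator $\M_\phi$ converts localization back. For Schwartz functions with vanishing moments nothing is lost on this round trip \cite{Hol}. It is natural to ask for the same in the finer scale of Gelfand-Shilov spaces \cite{GS}, which do have an exact description in terms of the short-time Fourier transform \cite{GZ}.

The basic results in this direction are due to Pilipovi\'c, Raki\'c, Teofanov and Vindas \cite{PRTV}. They introduced the spaces $\cS^s_{t,\tau_1,\tau_2}(\HH)$, recalled in Section \ref{Sec1}. Their main theorem says that, for a wavelet $\psi\in(\cS^{\rho_1}_{\rho_2})_0(\R^n)$, the mapping
\begin{equation}\label{map}
\W_\psi:(\cS^{\sigma_1}_{\sigma_2})_0(\R^n)\to \cS^s_{t,\tau_1,\tau_2}(\HH)
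\end{equation}
is continuous provided that
\begin{equation}\label{old}
s\ge\sigma_1,\quad t\ge \sigma_2+\rho_1+\rho_2-1,\quad \tau_1\ge\sigma_2+\rho_1-1,\quad \tau_2\ge\sigma_1+\rho_2-1 .
\end{equation}
The subscript $0$ indicates that all moments vanish, which forces $\rho_2>1$. The decay index therefore deteriorates by the positive amount $\rho_1+\rho_2-1$. The same quantity enters their reproducing formulas for ultradistributions, and their later results on wavelet series \cite{PRTV2}, where $\rho_1=0$ is also allowed. Fukuda, Kinoshita and Yoshino \cite{FKY} obtained further estimates under a quantitative vanishing moment condition and computed explicit examples. See \cite{UYD} for spaces of type $W$.

In this paper we determine all integrable functions $\psi$, and all values of the six indices, for which \eqref{map} holds. We solve the corresponding problem for $\M_\phi$ as well. The wavelets that satisfy \eqref{map} are described by a condition of Mikhlin type,
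\[
|\xi|^{|\gamma|}|\partial^\gamma\hat\psi(\xi)|\le C^{|\gamma|+1}\gamma!^{\,t-\sigma_2+1},
\]
together with decay of $\hat\psi$ at zero and at infinity. For $t=\sigma_2$ the condition asks for analyticity only away from the origin, so it is compatible with the vanishing of all moments. Thus the loss can be removed. A single wavelet, for instance the one with $\hat\psi(\xi)=e^{-|\xi|^2-|\xi|^{-2}}$, characterizes all the spaces $(\cS^s_t)_0(\R^n)$, $s>0$, $t>1$, and gives a Calder\'on formula within each of them and within each dual.

In that formula one integrates first over positions and then over scales. One would like the double integral to converge absolutely, still without loss. We show that this is impossible, and we find exactly which losses and which wavelets give absolute convergence. The method also shows that some loss in \cite{PRTV2} is necessary for every orthonormal wavelet in $\cS(\R)$, and it gives the exact loss for wavelets of Lemari\'e-Meyer type.

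Section \ref{Sec1} describes the function spaces and the new classes of wavelets. The main results, Theorems \ref{thW}--\ref{thA}, are stated in Section \ref{Sec2} together with their consequences. The longer proofs are given in Section \ref{Sec3}.

\subsection{Notation and conventions}

We write $\HH=\R^n\times(0,\infty)$, $\phi_a=a^{-n}\phi(\cdot/a)$ and $\phi_{b,a}=\phi_a(\cdot-b)$. The Fourier transform is $\cF\varphi(\xi)=\hat\varphi(\xi)=\int\varphi(x)e^{-ix\cdot\xi}dx$, and $\cF_1$ is the Fourier transform in the first variable on $\HH$. Positive constants $C,c,K$ may change from line to line, and $A\lesssim B$ means $A\le CB$. The inequalities $\gamma!\le|\gamma|!\le n^{|\gamma|}\gamma!$ and $\gamma!\mu!\le(\gamma+\mu)!\le2^{|\gamma+\mu|}\gamma!\mu!$ are used without comment. We shall need Leibniz' rule in the inverted form
\begin{equation}\label{leibniz}
g\,\partial^\gamma u=\sum_{\mu\le\gamma}(-1)^{|\mu|}\binom{\gamma}{\mu}\partial^{\gamma-\mu}(u\,\partial^\mu g).
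\end{equation}
The same identity holds for powers of the Euler operator $E=\xi\cdot\nabla_\xi$.

For $u\ge0$ and $p>0$ put $e_p(u)=\exp(-u^{1/p})$, and let $e_0$ be the indicator function of $[0,1]$. Set
\[
w^h_{p,q}(u)=e_p(hu)\,e_q(h/u),\qquad u,h>0 .
\]
For all $p,q\ge0$ and $k\in\N=\{0,1,\dots\}$ we have
\begin{equation}\label{weights}
e_p(u)e_q(v)\le e_{p+q}(uv),\qquad u^ke_p(u)\le C^kk!^p,\qquad e_p(u)^{1/2}=e_p(2^{-p}u).
\end{equation}
By the last identity, a weight can be split into two weights of the same kind. Also, two bounds for one quantity can be combined by taking their geometric mean.

\begin{lemma}\label{lemL}
Given $\lambda,\mu,K,c>0$, there are $C,\kappa>0$ with the following property. Suppose that $u>0$ and
\[
0\le A\le\exp\big(Kv^{1/\lambda}-c(uv)^{1/\mu}\big)\quad\text{for all } v\ge1 .
\]
Then $A=0$ if $\mu<\lambda$, and $A\le Ce_{\mu-\lambda}(\kappa u)$ if $\mu\ge\lambda$.
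\end{lemma}

\begin{proof}
If $\mu<\lambda$, let $v\to\infty$. Otherwise define $\kappa$ by $c\kappa^{-1/\mu}=K+1$. When $\kappa u\le1$, take $v=1$. When $\kappa u>1$, let $v\to\infty$ if $\mu=\lambda$, and take $v=(\kappa u)^{\lambda/(\mu-\lambda)}$ if $\mu>\lambda$.
\end{proof}

\section{Gelfand-Shilov type spaces and classes of wavelets}\label{Sec1}

For $s,t>0$, the space $\cS^s_t=\cS^s_t(\R^n)$ is the inductive limit, as $h\to0$, of the Banach spaces defined by the norms
\[
\|\varphi\|^{s,t}_h=\sup_{x,\beta}\frac{h^{|\beta|}\,|\partial^\beta\varphi(x)|}{\beta!^s\,e_t(h|x|)} .
\]
It is non-trivial exactly when $s+t\ge1$. In that case we use the following known facts.

\begin{itemize}
\item[(F1)] $\cS^s_t$ and its closed subspaces are (DFS)-spaces. In particular, they are complete, barrelled, bornological Montel (DF)-spaces, and each bounded set is bounded for one of the norms $\|\cdot\|_h^{s,t}$; see \cite{GS,Kom,PRTV2}.
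\item[(F2)] $\cF:\cS^s_t\to\cS^t_s$ is an isomorphism. Differential operators with polynomial coefficients act continuously on $\cS^s_t$, and $(b,a)\mapsto\phi_{b,a}$ is a smooth $\cS^s_t$-valued function for $\phi\in\cS^s_t$; cf.\ \cite{GS}.
\item[(F3)] A set $B$ of continuous functions is a bounded subset of $\cS^s_t$ if and only if $|\varphi(x)|\le Ce_t(c|x|)$ and $|\hat\varphi(\xi)|\le Ce_s(c|\xi|)$ uniformly for $\varphi\in B$. For one function this is the theorem of \cite{CCK}. The uniform version follows from the closed graph theorem.
\item[(F4)] If $\varphi\in\cS^s_t$, $\varepsilon>0$ and $L$ is large, then the functions
\[
e^{-\varepsilon|y|^{1/t}}L^{-|\mu|}\mu!^{-s}(\partial^\mu\varphi)(\cdot-y),\qquad y\in\R^n,\ \mu\in\N^n,
\]
form a bounded set. This is immediate from the definition of the norms.
\end{itemize}

For $t>1$, let $(\cS^s_t)_0$ be the closed subspace of those $\varphi$ all of whose moments vanish, that is, for which $\hat\varphi$ is flat at the origin. Uniformly for $\varphi$ in a bounded subset of $(\cS^s_t)_0$,
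\begin{equation}\label{flat}
|\partial^\gamma\hat\varphi(\xi)|\le C^{|\gamma|+1}\gamma!^t\,w^c_{s,t-1}(|\xi|).
\end{equation}
Indeed, Taylor's formula bounds the left side by $C^{|\gamma|+k+1}\gamma!^tk!^{t-1}|\xi|^k$ for every $k\in\N$. We choose $k=\lfloor(eC|\xi|)^{-1/(t-1)}\rfloor$ and take the geometric mean with the bound given by (F2).

Let $s,t,\tau_1,\tau_2>0$. Following \cite{PRTV} (see Proposition 1 there), a function $\Phi\in C^\infty(\HH)$ belongs to $\cS^s_{t,\tau_1,\tau_2}=\cS^s_{t,\tau_1,\tau_2}(\HH)$ if for each $\alpha\in\N$ some $h>0$ makes
\[
q_{\alpha,h}(\Phi)=\sup_{b,a,\beta}\frac{h^{|\beta|}\,|\partial_a^\alpha\partial_b^\beta\Phi(b,a)|}{\beta!^s\,e_t(h|b|)\,w^h_{\tau_1,\tau_2}(a)}
\]
finite. The topology is inductive in $h$ and projective in $\alpha$. Suppose that $s+t\ge1$, and apply (F2) to the functions $\Phi(\cdot,a)/w^h_{\tau_1,\tau_2}(a)$. It follows that some $q_{0,h}$ is bounded on a family of functions $\Phi$ if and only if, uniformly on the family,
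\begin{equation}\label{F1Phi}
|\partial_\xi^\gamma\cF_1\Phi(\xi,a)|\le C^{|\gamma|+1}\gamma!^t\,e_s(c|\xi|)\,w^c_{\tau_1,\tau_2}(a).
\end{equation}
We denote by $(\cS^s_{t,\tau_1,\tau_2})_0$ the closed subspace of those $\Phi$ with $\Phi(\cdot,a)\in(\cS^s_t)_0$ for every $a>0$. It carries the relative topology.

\subsection{Wavelets of Gevrey-Mikhlin type}

\begin{definition}
Let $r\ge1$ and $p,q\ge0$. A function $m\in C^\infty(\R^n\setminus\{0\})$ belongs to $\Gamma^r$ if, for some $C$,
\[
|\xi|^{|\gamma|}|\partial^\gamma m(\xi)|\le C^{|\gamma|+1}\gamma!^r,\qquad \xi\ne0,\ \gamma\in\N^n .
\]
A function $\psi\in L^1(\R^n)$ belongs to $\cA^r_{p,q}$ if $\hat\psi$ is smooth off the origin and, for some $C,h>0$,
\begin{equation}\label{defA}
|\xi|^{|\gamma|}|\partial^\gamma\hat\psi(\xi)|\le Ch^{-|\gamma|}\gamma!^r\,w^h_{p,q}(|\xi|),\qquad \xi\ne0,\ \gamma\in\N^n .
\end{equation}
\end{definition}

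For fixed $h$, the least $C$ in \eqref{defA} is a Banach space norm, and we give $\cA^r_{p,q}$ the inductive limit topology. Its elements are Schwartz functions with all moments vanishing. From \eqref{weights} and \eqref{flat} we obtain the continuous inclusions
\begin{equation}\label{incl}
(\cS^{\rho_1}_{\rho_2})_0\subset\cA^{\rho_1+\rho_2}_{\rho_1,\rho_2-1},\qquad \cA^1_{p,q}\subset(\cS^p_{q+1})_0\quad(p,q>0).
\end{equation}

\begin{example}\label{ex}
For $p,q>0$ define $\theta_{p,q}$ by
\[
\hat\theta_{p,q}(\xi)=\exp\big(-|\xi|^{1/p}-|\xi|^{-1/q}\big).
\]
If $\delta$ is small, then $\operatorname{Re}(\zeta\cdot\zeta)^{\kappa/2}\ge|\xi|^\kappa/2$ on the complex polydisc $|\zeta_j-\xi_j|\le\delta|\xi|$, both for $\kappa=1/p$ and for $\kappa=-1/q$. Cauchy's inequalities then give $\theta_{p,q}\in\cA^1_{p,q}$.

If $r>1$, every $\psi$ for which $\hat\psi$ is Gevrey of order $r$, with compact support in $\R^n\setminus\{0\}$, lies in $\cA^r_{0,0}$. On the other hand, elements of $\Gamma^1$ are real analytic off the origin. Hence $\cA^r_{p,q}\ne\{0\}$ if and only if $r>1$ or $pq>0$.
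\end{example}

Wavelets of the form $\theta_{p,q}$ are close relatives of the Bessel wavelet, cf.\ \cite{FKY,Hol}. They will also serve as extremal test functions, since $\theta_{s,t-1}$ attains the bound \eqref{flat} for $\gamma=0$. Flat functions that are holomorphic in sectors play a similar role in \cite{Th}.

The next lemma is an interpolation inequality of Cartan-Gorny type.

\begin{lemma}\label{lemI}
If $\psi\in L^1(\R^n)$, $\hat\psi\in\Gamma^r$ and $|\hat\psi(\xi)|\lesssim w^c_{p,q}(|\xi|)$, then $\psi\in\cA^r_{p,q}$.
\end{lemma}

\begin{proof}
Fix $\xi\neq0$ and let $u(y)=\hat\psi(\xi+|\xi|y/(2\sqrt n))$ on $Q=[-1,1]^n$. Then $|\partial^\gamma u|\le C^{|\gamma|+1}\gamma!^r$ and $|u|\le C\delta$, where $\delta=w^{c/2}_{p,q}(|\xi|)\le1$. We may assume that $\delta>0$ and $k=|\gamma|\ge1$.

For $0<\lambda\le1$, the Taylor polynomial of $u$ at $0$ of degree $2k-1$ is bounded on $\lambda Q$ by $C^k(\delta+\lambda^{2k}(2k)!^{r-1})$. The coefficients of a polynomial of degree less than $2k$ are at most $C^k$ times its maximum modulus on $Q$, as one sees by expanding it in Chebyshev polynomials. Therefore
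\[
\lambda^k|\partial^\gamma u(0)|\le C^k\gamma!\,\big(\delta+\lambda^{2k}(2k)!^{r-1}\big).
\]
The choice $\lambda^{2k}=\delta\,(2k)!^{1-r}$ gives $|\partial^\gamma u(0)|\le C^k\gamma!^r\delta^{1/2}$, and \eqref{defA} follows.
\end{proof}

The classes $\Gamma^r$ are useful because they give multiplier estimates that are uniform in the scale.

\begin{lemma}\label{lemM}
Let $s>0$, $t>1$, $r\ge1$, and suppose that $|\xi|^{|\gamma|}|\partial^\gamma m(\xi)|\le C^{|\gamma|+1}\gamma!^r\,v(|\xi|)$ for some function $v\geq0$. Then, uniformly for $a>0$ and for $\varphi$ in a bounded subset of $(\cS^s_t)_0$,
\[
|\partial_\xi^\gamma(m(a\xi)\hat\varphi(\xi))|\le C^{|\gamma|+1}\gamma!^{t+r-1}\,v(a|\xi|)\,w^c_{s,t-1}(|\xi|),\qquad\xi\ne0.
\]
\end{lemma}

\begin{proof}
We have $|\partial_\xi^\mu(m(a\xi))|\le C^{|\mu|+1}\mu!^r|\xi|^{-|\mu|}v(a|\xi|)$. By \eqref{weights},
\[
|\xi|^{-|\mu|}w^c_{s,t-1}(|\xi|)\le C^{|\mu|}\mu!^{t-1}w^{c'}_{s,t-1}(|\xi|)
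\]
for some $c'>0$. Now use \eqref{flat} and Leibniz' rule.
\end{proof}

\section{Wavelet transforms of test functions and ultradistributions}\label{Sec2}

\subsection{Sharp continuity theorems}

Whenever the expressions make sense, we put
\[
\W_\psi f(b,a)=\langle f,\overline{\psi_{b,a}}\rangle,\qquad
\M_\phi\Phi=\int_0^\infty\Phi(\cdot,a)*\phi_a\,\frac{da}a .
\]
For $f,\psi\in L^1$ we have $\cF_1\W_\psi f(\xi,a)=\hat f(\xi)\overline{\hat\psi(a\xi)}$.

\begin{theorem}\label{thW}
Let $\sigma_1>0$, $\sigma_2>1$ and $s,t,\tau_1,\tau_2>0$. Set
\[
r=t-\sigma_2+1,\qquad p=\tau_1-\sigma_2+1,\qquad q=\tau_2-\sigma_1 .
\]
For a non-zero $\psi\in L^1(\R^n)$, the following are equivalent:
\begin{itemize}
\item[(i)] $\W_\psi$ maps $(\cS^{\sigma_1}_{\sigma_2})_0(\R^n)$ into $\cS^s_{t,\tau_1,\tau_2}(\HH)$;
\item[(ii)] $s\ge\sigma_1$, $r\ge1$, $p\ge0$, $q\ge0$ and $\psi\in\cA^r_{p,q}$.
\end{itemize}
When the indices satisfy the inequalities in {\rm(ii)}, the bilinear mapping
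\[
\W:\cA^r_{p,q}\times(\cS^{\sigma_1}_{\sigma_2})_0(\R^n)\to\cS^s_{t,\tau_1,\tau_2}(\HH)
\]
is continuous.
\end{theorem}

\begin{remark}
By Example \ref{ex}, some non-zero $\psi$ satisfies (i) if and only if
\[
s\ge\sigma_1,\qquad t\ge\sigma_2,\qquad \tau_1\ge\sigma_2-1,\qquad\tau_2\ge\sigma_1,
\]
with the last two inequalities strict when $t=\sigma_2$.

The first inclusion in \eqref{incl} shows that Theorem \ref{thW} contains \cite[Theorem 1]{PRTV}. For the wavelet $\theta_{\rho_1,\rho_2-1}\in(\cS^{\rho_1}_{\rho_2})_0$, it lowers the bound for $t$ in \eqref{old} to $\sigma_2$. If $\hat\psi$ is Gevrey of order $\rho_2$ and supported in an annulus, it lowers the bound for $\tau_2$ to $\sigma_1$.
\end{remark}

\begin{remark}
A change of the wavelet class is needed for any such gain, because \eqref{old} is necessary if (i) is to hold for all $\psi\in(\cS^{\rho_1}_{\rho_2})_0$. Indeed, $\theta_{\rho_1,\rho_2-1}\in\cA^r_{p,q}$ forces $p\ge\rho_1$ and $q\ge\rho_2-1$. Next, let $\chi$ be a Gevrey cut-off of order $\rho_2$, equal to $1$ near $0$, let $\xi^{(k)}=(k^{\rho_1},0,\dots,0)$, and put
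\[
\hat\psi(\xi)=\sum_k e^{-2k}\chi(\xi-\xi^{(k)})\exp(ik^{\rho_2}\xi_1).
\]
Here $k$ runs through a sequence of integers so sparse that the supports are disjoint and avoid $0$. Then $\psi\in(\cS^{\rho_1}_{\rho_2})_0$ by \eqref{weights}, while $|\xi^{(k)}|^k|\partial_1^k\hat\psi(\xi^{(k)})|=e^{-2k}k^{(\rho_1+\rho_2)k}$. This forces $r\ge\rho_1+\rho_2$.
\end{remark}

\begin{theorem}\label{thM}
Let $s,t,\tau_1,\tau_2,\sigma_1,\sigma_2>0$ with $s+t\ge1$ and $\sigma_1+\sigma_2\ge1$, and let $\phi\in\cS(\R^n)$ be non-zero. Then $\M_\phi$ maps $\cS^s_{t,\tau_1,\tau_2}(\HH)$ into $\cS^{\sigma_1}_{\sigma_2}(\R^n)$ if and only if both of the following conditions hold:
\begin{itemize}
\item[a)] $\sigma_2\ge\max\{t,\tau_1\}$, and for each $\varepsilon>0$ there is $C$ such that
\[
|\partial^\gamma\hat\phi(\xi)|\le C^{|\gamma|+1}\gamma!^{\sigma_2-\tau_1}\exp\big(\varepsilon|\xi|^{1/(s+\tau_1)}\big),\qquad\xi\in\R^n,\ \gamma\in\N^n;
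\]
\item[b)] either $\sigma_1\ge s$, or else $\sigma_1\ge\tau_2$ and $|\hat\phi(\xi)|\lesssim e_{\sigma_1-\tau_2}(c|\xi|)$ for some $c>0$.
\end{itemize}
In that case the mapping is continuous.
\end{theorem}

\begin{remark}\label{remM}
For $\phi\in\cS^{\rho_1}_{\rho_2}$, the conditions hold when $\sigma_2\ge\max\{t,\tau_1+\rho_2\}$ and $\sigma_1\ge\min\{s,\tau_2+\rho_1\}$. These are the indices of \cite[Theorem 2]{PRTV}.

If all moments of $\phi$ vanish, then $\hat\phi$ is not analytic, so a) requires $\sigma_2>\tau_1+1$. Theorem \ref{thW} requires $\sigma_2\le\tau_1+1$. For such $\phi$, therefore, the composition $\M_\phi\W_\psi$ cannot pass without loss through any of the full spaces $\cS^s_{t,\tau_1,\tau_2}$. This is why the subspace $(\cS^s_{t,\tau_1,\tau_2})_0$ is used below.
\end{remark}

\subsection{The Calder\'on formula without loss}

We call $(\psi,\phi)$ a \emph{reproducing pair} if
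\begin{equation}\label{pair}
\int_0^\infty\overline{\hat\psi(a\xi)}\,\hat\phi(a\xi)\,\frac{da}a=1,\qquad\xi\ne0 .
\end{equation}
Then $(\bar\phi,\bar\psi)$ is a reproducing pair too. As in \cite{PRTV}, $\psi$ is \emph{non-degenerate} if $\hat\psi$ does not vanish identically on any ray from the origin.

\begin{proposition}\label{propR}
Every non-degenerate $\psi\in\cA^1_{p,q}$ forms a reproducing pair with some $\phi\in\cA^1_{p,q}$.
\end{proposition}

\begin{proof}
The function $g(\xi)=\int_0^\infty|\hat\psi(a\xi)|^2da/a$ is positive and homogeneous of degree $0$. Differentiation under the integral sign and \eqref{defA} show that $g\in\Gamma^1$. Thus $1/g$ is real analytic off the origin. By homogeneity and the compactness of the sphere, $1/g\in\Gamma^1$. Take $\hat\phi=\hat\psi/g$.
\end{proof}

\begin{theorem}\label{thC}
Let $p,q>0$ and let $\psi,\phi\in\cA^1_{p,q}$ be a reproducing pair. For arbitrary $s>0$ and $t>1$, put
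\[
X=(\cS^s_t)_0(\R^n),\qquad Y=(\cS^s_{t,\,t+p-1,\,s+q})_0(\HH).
\]
Then $\W_\psi:X\to Y$ and $\M_\phi:Y\to X$ are continuous, and $\M_\phi\W_\psi=\mathrm{Id}$ on $X$. In particular, $\W_\psi$ is an isomorphism of $X$ onto a complemented subspace of $Y$.

The transposed mappings $\W_\psi:={}^t\M_{\bar\psi}:X'\to Y'$ and $\M_\phi:={}^t\W_{\bar\phi}:Y'\to X'$ are strongly continuous, and $\M_\phi\W_\psi=\mathrm{Id}$ on $X'$. If $s\ge p$ and $t\ge q+1$, so that $\psi,\phi\in X$, then
\begin{equation}\label{desing}
\langle f,\varphi\rangle=\int_0^\infty\Big(\int_{\R^n}\W_{\bar\phi}f(b,a)\,\W_\psi\varphi(b,a)\,db\Big)\frac{da}a,\qquad f\in X',\ \varphi\in X,
\end{equation}
where $\W_{\bar\phi}f(b,a)=\langle f,\phi_{b,a}\rangle$.
\end{theorem}

\begin{proof}
The function $\hat\varphi\,\overline{\hat\psi(a\,\cdot)}$ is flat at $0$, so the assertion on $\W_\psi$ is the case $r=1$ of Theorem \ref{thW}.

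Apply Lemma \ref{lemM} with $m=\hat\phi$, $r=1$ and $v=1$. Together with (F1) and (F2), it shows that the operators $g\mapsto g*\phi_a$, $a>0$, are equicontinuous on $X$. So for each continuous seminorm $\mathfrak p$ on $X$ there is a continuous seminorm $\mathfrak p'$ on $\cS^s_t$ such that
\[
\int_0^\infty\mathfrak p\big(\Phi(\cdot,a)*\phi_a\big)\frac{da}a\le\int_0^\infty\mathfrak p'\big(\Phi(\cdot,a)\big)\frac{da}a,\qquad\Phi\in Y.
\]
The right side is defined on all of $\cS^s_{t,t+p-1,s+q}$, and it is at most $C_hq_{0,h}(\Phi)$ for every $h$. Hence it is a continuous seminorm there. The function $a\mapsto\Phi(\cdot,a)*\phi_a$ is bounded in the Montel space $X$ and pointwise continuous, so it is continuous in $X$. Its integral $\M_\phi\Phi$ therefore converges absolutely in $X$, and $\M_\phi:Y\to X$ is continuous.

The identity $\M_\phi\W_\psi\varphi=\varphi$ follows from \eqref{pair} by taking Fourier transforms. Applying these results to $(\bar\phi,\bar\psi)$ and transposing, we get the assertions on $X'$. Finally, if $\phi\in X$, then by (F4) the integral $g*\phi_a=\int g(b)\phi_{b,a}\,db$ converges absolutely in $X$ for each $g\in X$ and each fixed $a$. Applying $f$ to $\varphi=\M_\phi\W_\psi\varphi$ gives \eqref{desing}.
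\end{proof}

We can now characterize the spaces $(\cS^s_t)_0$. For the wavelets $\theta_{p,q}$, the size of the transform alone is enough.

\begin{corollary}\label{corChar}
Let $p,q>0$, let $\psi\in\cA^1_{p,q}$ be non-degenerate, and let $f\in((\cS^{s_0}_{t_0})_0)'$ with $s_0\ge p$ and $t_0\ge q+1$. For any $s>0$ and $t>1$, $f$ is given by a function in $(\cS^s_t)_0$ if and only if $\W_\psi f\in\cS^s_{t,t+p-1,s+q}$. If $\psi=\theta_{p,q}$, this is also equivalent to
\begin{equation}\label{size}
|\W_\psi f(b,a)|\lesssim\exp\Big(-c\big(|b|^{\frac1t}+a^{\frac1{t+p-1}}+a^{-\frac1{s+q}}\big)\Big)\quad\text{for some }c>0 .
\end{equation}
\end{corollary}

\begin{proof}
Both conditions are necessary by Theorem \ref{thW}, and the first implies \eqref{size}. Assume \eqref{size} and take $\phi$ from Proposition \ref{propR}. Then $u=\M_\phi\W_\psi f$ is a continuous integrable function. Formula \eqref{desing}, for the pair $(\bar\phi,\bar\psi)$ and the indices $s_0,t_0$, and Fubini's theorem show that $f=u$. The smooth function $\cF_1\W_\psi f(\cdot,a)=\hat u\,\overline{\hat\psi(a\,\cdot)}$ is thus flat at $0$. So if $\W_\psi f\in\cS^s_{t,t+p-1,s+q}$, then $\W_\psi f\in Y$, and $u\in(\cS^s_t)_0$ by Theorem \ref{thC}.

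Now let $\psi=\theta_{p,q}$ and assume only \eqref{size}. Taking Fourier transforms, we see that $\int_0^\infty\W_\psi u(\cdot,a)\,da/a$ is a positive multiple of $u$ (Morlet's formula). Hence $|u(x)|\lesssim e_t(c|x|)$. Integrating \eqref{size} in $b$ gives
\[
|\hat u(\xi)|\,\hat\theta_{p,q}(a\xi)\lesssim w^c_{t+p-1,s+q}(a).
\]
With $a=1/(v|\xi|)$, $v\ge1$, this yields $|\hat u(\xi)|\lesssim\exp(v^{1/q}-c(v|\xi|)^{1/(s+q)})$. By Lemma \ref{lemL}, $|\hat u(\xi)|\lesssim e_s(c|\xi|)$, so $u\in\cS^s_t$ by (F3). The choice $a=1/|\xi|$ shows that $\hat u$ is flat at $0$.
\end{proof}

\subsection{Absolute convergence and wavelet series}

In \cite[Corollary 1]{PRTV}, formula \eqref{desing} is obtained as an absolutely convergent double integral, with a loss of $\rho_1+\rho_2-1$ in both indices. The next theorem gives the exact conditions for absolute convergence.

\begin{theorem}\label{thA}
Let $s,\sigma_1>0$, $t,\sigma_2>1$ and $r=t-\sigma_2+1$. For non-zero $\psi\in\cS(\R^n)$ and $\phi\in\cS^s_t(\R^n)$, the following are equivalent:
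\begin{itemize}
\item[(i)] $\W_{\bar\phi}f\cdot\W_\psi\varphi\in L^1(\HH,db\,da/a)$ for all $f\in(\cS^s_t)'$ and $\varphi\in(\cS^{\sigma_1}_{\sigma_2})_0$;
\item[(ii)] for every $\varphi\in(\cS^{\sigma_1}_{\sigma_2})_0$, the integral $\iint\W_\psi\varphi(b,a)\,\phi_{b,a}\,db\,da/a$ converges absolutely with respect to each continuous seminorm on $\cS^s_t$;
\item[(iii)] $s\ge\sigma_1$, $r\ge1$, $\hat\psi\in\Gamma^r$, and there is $c>0$ such that, for all $x,\xi$ and $\eta\neq0$,
\begin{equation}\label{joint}
|\hat\psi(\eta)\phi(x)|\lesssim e_r(c|\eta||x|),\qquad|\hat\psi(\eta)\hat\phi(\xi)|\lesssim e_{s-\sigma_1}(c|\xi|/|\eta|).
\end{equation}
\end{itemize}
\end{theorem}

For a reproducing pair, the integral in (ii) equals $\varphi$, and the function in (i) has integral $\langle f,\varphi\rangle$. If $\phi\in(\cS^s_t)_0$, the Hahn-Banach theorem allows us to replace $(\cS^s_t)'$ by $((\cS^s_t)_0)'$ in (i).

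\begin{corollary}\label{corA}
A reproducing pair with the properties in Theorem \ref{thA} exists if and only if
\[
s\ge\sigma_1,\qquad t\ge\sigma_2,\qquad(s,t)\ne(\sigma_1,\sigma_2).
\]
It can be chosen so that all moments of $\phi$ vanish if and only if $s\ge\sigma_1$ and $t>\sigma_2$.
\end{corollary}

\begin{proof}
The first two inequalities are part of (iii). Suppose that (iii) holds with $t=\sigma_2$. Then $\phi$ decays exponentially by \eqref{joint}, so its moments cannot all vanish. Moreover, $\hat\psi\in\Gamma^1$ is analytic off the origin. If also $s=\sigma_1$, then \eqref{joint} makes $\hat\psi$ vanish near the origin, and so $\psi=0$. This proves necessity.

If $s\ge\sigma_1$ and $t>\sigma_2$, take $\psi=\phi$ with $\hat\psi$ non-zero, radial, Gevrey of order $r>1$ and supported in an annulus.

If $s>\sigma_1$ and $t=\sigma_2$, choose $0<p<\min\{1,(s-\sigma_1)/2\}$ and a non-zero $G\in\cS^{1-p}_p$. Take $\psi=\theta_{p,p}$, and let $\hat\phi$ be the average of $|\xi|^2|G(\xi)|^2$ over the orthogonal group. Then $\phi\in\cS^p_{1-p}\subset\cS^s_t$.

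In both cases \eqref{joint} follows from \eqref{weights}, and \eqref{pair} holds after multiplying $\phi$ by a constant.
\end{proof}

A similar obstruction applies to wavelet series. Part b) below covers the Dziuba\'nski-Hern\'andez wavelets \cite{DzH} used in \cite{PRTV2}. For them the smoothness index is preserved, and the loss in the decay index is determined exactly by the decay of $\psi$. For general orthonormal wavelets we obtain only the necessary condition a).

\begin{corollary}\label{corS}
Let $\psi\in\cS(\R)$ be an orthonormal wavelet, let $s>0$ and $t\ge\sigma>1$, and put $r=t-\sigma+1$.
\begin{itemize}
\item[a)] If the wavelet series of every $\varphi\in(\cS^s_\sigma)_0(\R)$ converges in $\cS^s_t(\R)$ in some order, then $|\psi(x)|\lesssim e_r(c|x|)$ for some $c>0$, and $t>\sigma$.
\item[b)] Conversely, if $|\psi(x)|\lesssim e_r(c|x|)$ and $\hat\psi$ has compact support in $\R\setminus\{0\}$, then the wavelet series of every such $\varphi$ converges absolutely to $\varphi$ in $(\cS^s_t)_0(\R)$.
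\end{itemize}
\end{corollary}

\section{Proofs of the main results}\label{Sec3}

In the proofs of Theorems \ref{thW} and \ref{thA} we write $X=(\cS^{\sigma_1}_{\sigma_2})_0$ and $\theta=\theta_{\sigma_1,\sigma_2-1}$. By \eqref{incl}, $\theta\in X$. For $v\ge1$ we have
\begin{equation}\label{lower}
\hat\theta(\xi)\ge e^{-1-v^{1/(\sigma_2-1)}}\ \text{ if }|\xi|=1/v,\qquad
\hat\theta(\xi)\ge e^{-1-v^{1/\sigma_1}}\ \text{ if }|\xi|=v .
\end{equation}
Both proofs rely on the following converse of Lemma \ref{lemM}.

\begin{lemma}\label{lemN}
Let $\psi\in L^1(\R^n)$ be non-zero and let $t>0$. Suppose that for each bounded $B\subset X$ there are $C,c>0$ such that $|\W_\psi\varphi(b,a)|\le Ce_t(c|b|)$ for all $\varphi\in B$ and $(b,a)\in\HH$. Then $t\ge\sigma_2$ and $\hat\psi\in\Gamma^{t-\sigma_2+1}$.
\end{lemma}

\begin{proof}
Since $\hat\theta>0$ off the origin, $\W_\psi\theta(b_0,1)\ne0$ for some $b_0$. By (F4), the functions $e^{-|y|^{1/\sigma_2}}\theta(\cdot-y)$ form a bounded set. Evaluating their transforms at $(b_0+y,1)$ gives $e^{-|y|^{1/\sigma_2}}\lesssim e_t(c|b_0+y|)$. Hence $t\ge\sigma_2$.

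For $\varphi\in B$ and $a>0$,
\[
\big|\partial_\xi^\gamma\big(\hat\varphi(\xi)\overline{\hat\psi(a\xi)}\big)\big|\le\int|b|^{|\gamma|}|\W_\psi\varphi(b,a)|\,db\le C^{|\gamma|+1}\gamma!^t .
\]
Taking $\varphi=\theta$ shows that $\hat\psi$ is smooth off the origin. By (F2) and (F4), we may also take for $B$ the set of functions with Fourier transforms $L^{-|\mu|}\mu!^{-\sigma_2}\partial^\mu\hat\theta$, $\mu\in\N^n$. Since $\sigma_2\le t$, identity \eqref{leibniz} with $g=\hat\theta$ yields
\[
\hat\theta(\xi)\,a^k\,|(\partial^\gamma\hat\psi)(a\xi)|\le C^{k+1}\gamma!^t,\qquad k=|\gamma|,\ \xi\ne0,\ a>0 .
\]
Given $\eta\ne0$, choose $a=|\eta|(k+1)^{\sigma_2-1}$ and $\xi=\eta/a$. Then $\hat\theta(\xi)\ge e^{-k-2}$ by \eqref{lower}, and $a^k\ge|\eta|^k\gamma!^{\sigma_2-1}$. Thus $|\eta|^k|\partial^\gamma\hat\psi(\eta)|\le C^{k+1}\gamma!^{t-\sigma_2+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thW}}

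Assume (ii). Let $\psi$ satisfy \eqref{defA} with fixed constants, and let $\varphi$ range over a bounded subset of $X$. For $\alpha\in\N$,
\[
\cF_1\big[(a\partial_a)^\alpha\W_\psi\varphi\big](\xi,a)=\hat\varphi(\xi)\,\overline{(E^\alpha\hat\psi)(a\xi)} .
\]
Since $\partial^\gamma E=(E+|\gamma|)\partial^\gamma$, the function $E^\alpha\hat\psi$ satisfies \eqref{defA} with other constants. By Lemma \ref{lemM}, the $\xi$-derivative of order $\gamma$ of the right side is at most
\[
C^{|\gamma|+1}\gamma!^t\;e_p(ca|\xi|)\,e_{\sigma_2-1}\Big(\frac c{|\xi|}\Big)\;e_q\Big(\frac c{a|\xi|}\Big)\,e_{\sigma_1}(c|\xi|).
\]
Split the last factor into two and apply \eqref{weights}, recalling that $p+\sigma_2-1=\tau_1$ and $q+\sigma_1=\tau_2$. We obtain the bound
\[
C^{|\gamma|+1}\gamma!^t\,e_{\sigma_1}(c|\xi|)\,w^c_{\tau_1,\tau_2}(a).
\]
As $s\ge\sigma_1$, the functions $(a\partial_a)^\alpha\W_\psi\varphi$ satisfy \eqref{F1Phi}. The operator $\partial_a^\alpha$ is $a^{-\alpha}$ times a polynomial in $a\partial_a$, and the weight absorbs $a^{-\alpha}$. So for each $\alpha$ there is $h$ for which $q_{\alpha,h}(\W_\psi\varphi)$ is uniformly bounded.

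This proves (i), and also the separate continuity of $\W$. Both factors are barrelled (DF)-spaces, and a separately continuous bilinear mapping on a product of two such spaces is continuous \cite[\S40.2]{Ko}.

Now assume (i). Fix $h$ and consider the Banach space $\{\varphi\in X:\|\varphi\|_h^{\sigma_1,\sigma_2}<\infty\}$. It is the union of the closed absolutely convex sets $\{\varphi:q_{0,1/j}(\W_\psi\varphi)\le j\}$, $j\ge1$. By Baire's theorem, one of them is a neighborhood of $0$. Consequently, on each bounded subset of $X$ some $q_{0,h'}(\W_\psi\varphi)$ is bounded. Lemma \ref{lemN} gives $r\ge1$ and $\hat\psi\in\Gamma^r$.

Next, \eqref{F1Phi} for $\Phi=\W_\psi\theta$ gives
\[
\hat\theta(\xi)\,|\hat\psi(a\xi)|\lesssim e_s(c|\xi|)\,w^c_{\tau_1,\tau_2}(a).
\]
Let $\eta\ne0$ and $v\ge1$. We use this estimate with $a\xi=\eta$, first for $|\xi|=1/v$ and then for $|\xi|=v$. By \eqref{lower},
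\begin{align*}
|\hat\psi(\eta)|&\lesssim\exp\big(v^{1/(\sigma_2-1)}-c(v|\eta|)^{1/\tau_1}\big),\\
|\hat\psi(\eta)|&\lesssim\exp\big(v^{1/\sigma_1}-cv^{1/s}-c(v/|\eta|)^{1/\tau_2}\big).
\end{align*}
Since $\psi\ne0$, letting $v\to\infty$ in the second bound shows that $\max\{1/s,1/\tau_2\}\le1/\sigma_1$. That is, $s\ge\sigma_1$ and $q\ge0$. The first bound gives $p\ge0$ in the same way. By Lemma \ref{lemL}, we have $|\hat\psi(\eta)|\lesssim e_p(c|\eta|)$ and $|\hat\psi(\eta)|\lesssim e_q(c/|\eta|)$. Hence $|\hat\psi(\eta)|\lesssim w^c_{p,q}(|\eta|)$, and Lemma \ref{lemI} shows that $\psi\in\cA^r_{p,q}$. \qed

\subsection{Proof of Theorem \ref{thM}}

Assume a) and b), and let $q_{0,h}(\Phi)\le1$ for a given $h$. Then \eqref{F1Phi} holds, and
\[
\widehat{\M_\phi\Phi}(\xi)=\int_0^\infty\cF_1\Phi(\xi,a)\,\hat\phi(a\xi)\,\frac{da}a .
\]
Since $|a\xi|^{1/(s+\tau_1)}\le a^{1/\tau_1}+|\xi|^{1/s}$, condition a) gives
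\[
|\partial_\xi^\mu(\hat\phi(a\xi))|\le C^{|\mu|+1}\mu!^{\sigma_2-\tau_1}a^{|\mu|}\exp\big(\varepsilon a^{1/\tau_1}+\varepsilon|\xi|^{1/s}\big).
\]
For small $\varepsilon$, the weights in \eqref{F1Phi} absorb the exponential. They also absorb $a^{|\mu|}$, at the cost of $C^{|\mu|}\mu!^{\tau_1}$. By Leibniz' rule and $t\le\sigma_2$, the derivative of order $\gamma$ of the integrand is at most $C^{|\gamma|+1}\gamma!^{\sigma_2}e_s(c|\xi|)w^c_{\tau_1,\tau_2}(a)$. Thus $\M_\phi\Phi$ stays in a bounded subset of $\cS^s_{\sigma_2}$, which suffices if $\sigma_1\ge s$.

In the other case of b), we use
\[
e_{\tau_2}(c/a)\,e_{\sigma_1-\tau_2}(ca|\xi|)\le e_{\sigma_1}(c^2|\xi|)
\]
to get $|\widehat{\M_\phi\Phi}(\xi)|\lesssim e_{\sigma_1}(c|\xi|)$. By (F3), $\M_\phi\Phi$ then stays in a bounded subset of $\cS^{\sigma_1}_{\sigma_2}$. As $h$ was arbitrary, $\M_\phi$ is continuous.

Conversely, assume that $\M_\phi$ maps $\cS^s_{t,\tau_1,\tau_2}$ into $\cS^{\sigma_1}_{\sigma_2}$. Fix $\varepsilon>0$ and put $\omega(a)=\exp(-\varepsilon a^{1/\tau_1}-\varepsilon a^{-1/\tau_2})$. We first isolate a single scale by proving that, for each bounded $B\subset\cS^t_s$,
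\begin{equation}\label{claim}
\{\omega(a)\,G\,\hat\phi(a\,\cdot):G\in B,\ a>0\}\quad\text{is a bounded subset of }\cS^{\sigma_2}_{\sigma_1}.
\end{equation}

A fixed differential operator with polynomial coefficients is bounded from the norm $\|\cdot\|^{s,t}_{2h}$ to the norm $\|\cdot\|^{s,t}_h$. So there is $h$ such that each of the sets $B_j=\cF^{-1}(E^jB)$, $j\in\N$, is bounded for $\|\cdot\|^{s,t}_h$. After decreasing $h$, we also have $a^{-\alpha}\omega(a)\le C_\alpha w^h_{\tau_1,\tau_2}(a')$ whenever $a/2\le a'\le2a$ and $\alpha\in\N$.

The functions $\Phi$ with $q_{\alpha,h}(\Phi)<\infty$ for all $\alpha$ form a Fr\'echet space, on which the functionals $\Phi\mapsto\partial^\beta\M_\phi\Phi(x)$ are continuous. By Baire's theorem, there are $h'$ and $N$ such that on this space
\[
\|\M_\phi\Phi\|_{h'}^{\sigma_1,\sigma_2}\le C\max_{\alpha\le N}q_{\alpha,h}(\Phi).
\]
Apply this to $\Phi(b,a')=\omega(a)g(b)\chi(\log(a'/a))$, where $g\in B_j$ and $\chi\in C_c^\infty(-\frac12,\frac12)$. The right side is at most $C_j\|\chi\|_{C^N}$, and
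\[
\widehat{\M_\phi\Phi}=\omega(a)\,\hat g\,u_\chi(a\,\cdot),\qquad u_\chi(\eta)=\int\hat\phi(e^v\eta)\chi(v)\,dv .
\]
By mollification, the resulting estimate extends to $\chi\in C_c^N(-\frac12,\frac12)$. For each such $\chi$ and each $j$, the functions $\omega(a)(E^jG)\,u_\chi(a\,\cdot)$, $G\in B$, $a>0$, therefore form a bounded subset of $\cS^{\sigma_2}_{\sigma_1}$.

We now use the classical parametrix of a derivative. Cutting off $v_+^{N+1}/(N+1)!$ near $0$, we write the Dirac measure as $\delta=\chi_1^{(N+2)}+\chi_2$ with $\chi_1,\chi_2\in C_c^N(-\frac12,\frac12)$. Then $\hat\phi=(-E)^{N+2}u_{\chi_1}+u_{\chi_2}$. The operator $E$ commutes with dilations, so \eqref{leibniz} for $E$ gives
\[
G\,\hat\phi(a\,\cdot)=G\,u_{\chi_2}(a\,\cdot)+\sum_{j=0}^{N+2}(-1)^{N+j}\binom{N+2}jE^{N+2-j}\big((E^jG)\,u_{\chi_1}(a\,\cdot)\big).
\]
Since $E$ is continuous on $\cS^{\sigma_2}_{\sigma_1}$, this proves \eqref{claim}.

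Choose $g\in\cS^s_t$ and $x_0$ with $g*\phi(x_0)\ne0$. Apply \eqref{claim}, with $a=1$, to the Fourier transforms of the functions $e^{-|y|^{1/t}}g(\cdot-y)$. We get $e^{-|y|^{1/t}}\lesssim e_{\sigma_2}(c|x_0+y|)$, so $\sigma_2\ge t$.

Next, choose $G_0\in\cS^t_s$ with $G_0(0)=1$. By (F4), we may apply \eqref{claim} to the functions
\[
e^{-\varepsilon|\xi|^{1/s}}L^{-|\mu|}\mu!^{-t}(\partial^\mu G_0)(\cdot-\xi),\qquad\xi\in\R^n,\ \mu\in\N^n .
\]
Evaluate \eqref{leibniz} at the point $\xi$, with $g=G_0(\cdot-\xi)$ and $u=\hat\phi(a\,\cdot)$. With $k=|\gamma|$, this gives
\begin{equation}\label{single}
a^k|(\partial^\gamma\hat\phi)(a\xi)|\le C^{k+1}\gamma!^{\sigma_2}\exp\big(\varepsilon a^{1/\tau_1}+\varepsilon a^{-1/\tau_2}+\varepsilon|\xi|^{1/s}-c|\xi|^{1/\sigma_1}\big).
\end{equation}

Given $\eta$, put $R=|\eta|^{1/(s+\tau_1)}$, $a=(1+k+R)^{\tau_1}$ and $\xi=\eta/a$. Then $a\geq1$, $a^k\ge\gamma!^{\tau_1}$ and $|\xi|^{1/s}\le R$, so
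\[
|\partial^\gamma\hat\phi(\eta)|\le C^{k+1}\gamma!^{\sigma_2-\tau_1}e^{2\varepsilon R}.
\]
If $\sigma_2<\tau_1$, then $\hat\phi$ extends to an entire function of order less than $1$ that is bounded on $\R^n$. By the Phragm\'en-Lindel\"of theorem it is constant, which is impossible. Since $\varepsilon$ was arbitrary, a) follows.

Finally, suppose that $\sigma_1<s$. Then the last term in the exponent of \eqref{single} absorbs $\varepsilon|\xi|^{1/s}$. Taking $\gamma=0$, $a=1/v$ and $\xi=v\eta$, we find
\[
|\hat\phi(\eta)|\lesssim\exp\big(\varepsilon v^{1/\tau_2}-c(v|\eta|)^{1/\sigma_1}\big),\qquad v\ge1 .
\]
Lemma \ref{lemL} now gives b). \qed

\subsection{Proof of Theorem \ref{thA}}

Clearly (ii) implies (i).

Assume (i), and let $\mathcal V$ be the linear span of the products $\W_{\bar\phi}f\cdot\W_\psi\varphi$. Its elements are smooth. Put $D=a\partial_a+b\cdot\nabla_b$. For either transform we have $\partial_{b_j}\W f=\W(\partial_jf)$ and $D\W f=\W(x\cdot\nabla f)$. Hence $\mathcal V$ is invariant under $\partial_{b_j}$ and $D$.

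For $G\in\mathcal V$ let $H(y,v)=e^{nv}G(e^vy,e^v)$. By (i), applied to $G$ and to $(D+n)G$, both $H$ and $\partial_vH$ lie in $L^1(\R^{n+1})$. Therefore
\[
\int|G(b,a)|\,db=\int|H(y,\log a)|\,dy\le\|\partial_vH\|_{L^1},\qquad a>0 .
\]
The same holds for the $b$-derivatives of $G$. The Sobolev embedding $W^{n,1}(\R^n)\subset L^\infty(\R^n)$ then shows that $G$ is bounded on $\HH$.

Thus, for each $\varphi\in X$, the set $\{\W_\psi\varphi(b,a)\phi_{b,a}:(b,a)\in\HH\}$ is weakly bounded in $\cS^s_t$, and hence bounded. By the Banach-Steinhaus theorem this holds uniformly for $\varphi$ in a bounded set $B\subset X$. For $\varphi\in B$, (F3) gives
\begin{align}
|\W_\psi\varphi(b,a)\,\phi(y)|&\le Ca^n\,e_t(c|b+ay|),\label{space}\\
|\W_\psi\varphi(b,a)\,\hat\phi(\zeta)|&\le C\,e_s(c|\zeta|/a).\label{freq}
\end{align}
Pick two distinct points $y_0,y_1$ at which $\phi$ does not vanish. Since $a+|b|\lesssim\max_j|b+ay_j|$, estimate \eqref{space} implies
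\begin{equation}\label{both}
|\W_\psi\varphi(b,a)|\le Ce_t(c(a+|b|)).
\end{equation}
By Lemma \ref{lemN}, $r\ge1$ and $\hat\psi\in\Gamma^r$.

Now let $\varphi=\theta$. Take the geometric mean of \eqref{both} with each of \eqref{space} and \eqref{freq}, using that $\phi$ and $\hat\phi$ are bounded and that $a|y|\le|b+ay|+|b|$. After integration in $b$ we obtain
\begin{equation}\label{integrated}
\hat\theta(\xi)\,|\hat\psi(a\xi)\phi(y)|\lesssim e_t(ca|y|),\qquad
\hat\theta(\xi)\,|\hat\psi(a\xi)\hat\phi(\zeta)|\lesssim e_s(c|\zeta|/a).
\end{equation}
Put $a\xi=\eta$, with $|\xi|=1/v$ in the first estimate and $|\xi|=v$ in the second. By \eqref{lower}, for all $v\ge1$,
\begin{align*}
|\hat\psi(\eta)\phi(y)|&\lesssim\exp\big(v^{1/(\sigma_2-1)}-c(v|\eta||y|)^{1/t}\big),\\
|\hat\psi(\eta)\hat\phi(\zeta)|&\lesssim\exp\big(v^{1/\sigma_1}-c(v|\zeta|/|\eta|)^{1/s}\big).
\end{align*}
Lemma \ref{lemL} gives $s\ge\sigma_1$ and \eqref{joint}. This proves (iii).

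Assume (iii). In \eqref{joint}, fix non-zero points $x$ and $\xi$ with $\phi(x)\hat\phi(\xi)\ne0$. We get $|\hat\psi(\eta)|\lesssim w^c_{r,s-\sigma_1}(|\eta|)$, so $\psi\in\cA^r_{r,s-\sigma_1}$ by Lemma \ref{lemI}. Let $\varphi\in X$ and $F=|\W_\psi\varphi|$. Theorem \ref{thW} yields
\begin{equation}\label{Fdecay}
F(b,a)\lesssim e_t(c|b|)\,w^c_{t,s}(a).
\end{equation}
By \eqref{flat}, we also have $F(b,a)\lesssim\int w^c_{\sigma_1,\sigma_2-1}(|\xi|)\,|\hat\psi(a\xi)|\,d\xi$. Combining this with \eqref{joint} and \eqref{weights} gives
\[
F(b,a)\,\Big|\phi\Big(\frac{x-b}a\Big)\Big|\lesssim e_t(c|x-b|),\qquad F(b,a)\,|\hat\phi(a\zeta)|\lesssim e_s(c|\zeta|).
\]
In view of \eqref{Fdecay}, the first right side may be replaced by $e_t(c|x|)$. As $\phi$ and $\hat\phi$ are bounded, both estimates remain true with $F^{1/2}$ in place of $F$ and a smaller $c$. By (F3),
\begin{equation}\label{atoms}
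\big\{(1+a^{-n})^{-1}F(b,a)^{1/2}\,\phi_{b,a}:(b,a)\in\HH\big\}\quad\text{is bounded in }\cS^s_t .
\end{equation}
By \eqref{Fdecay}, the remaining factor $(1+a^{-n})F(b,a)^{1/2}$ is integrable with respect to $db\,da/a$. This proves (ii). \qed

\subsection{Proof of Corollary \ref{corS}}

Take $n=1$, $\sigma_1=s$ and $\sigma_2=\sigma$. The terms of the wavelet series of $\varphi$ are
\[
a\,\W_\psi\varphi(ak,a)\,\psi_{ak,a},\qquad a=2^j,\quad j,k\in\mathbb Z .
\]
We shall use the fact that all moments of an orthonormal wavelet in $\cS(\R)$ vanish \cite{HW}.

a) For each $\varphi\in X$, the terms form a bounded subset of $\cS^s_t$. By the Banach-Steinhaus theorem and (F4), they are bounded uniformly for $\varphi=e^{-|z|^{1/\sigma}}\theta(\cdot+z)$, $z\in\R$. Let $a=2^j\ge1$, and write an arbitrary $b\in\R$ as $b=ak+z$ with $0\le z<a$. Since $t\ge\sigma$, we obtain
\[
|\W_\psi\theta(b,a)\,\psi(y)|\lesssim e^{Ka^{1/\sigma}}e_t(c|b+ay|).
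\]
This is \eqref{space} for $\phi=\psi$, with $e^{Ka^{1/\sigma}}$ in place of $a^n$. Carrying this factor through the derivation of \eqref{integrated}, we get
\[
\hat\theta(\xi)\,|\hat\psi(a\xi)\psi(y)|\lesssim e^{Ka^{1/\sigma}}e_t(ca|y|).
\]
Fix $\eta\ne0$ with $\hat\psi(\eta)\ne0$ and put $\xi=\eta/a$. Then
\[
|\psi(y)|\lesssim\exp\big(Ka^{1/(\sigma-1)}-c(a|y|)^{1/t}\big)
\]
for all dyadic $a\ge1$, and hence, with a smaller $c$, for all $a\ge1$. Lemma \ref{lemL} gives $|\psi(y)|\lesssim e_r(c|y|)$. If $r=1$, then $\hat\psi$ would be analytic on $\R$ and flat at $0$, which is impossible. So $t>\sigma$.

b) The function $\hat\psi$ is Gevrey of order $r$ and has compact support in $\R\setminus\{0\}$. Hence $\psi\in(\cS^s_t)_0$, and condition (iii) of Theorem \ref{thA} holds with $\phi=\psi$. By \eqref{atoms}, each term of the series is $(a+1)F(ak,a)^{1/2}$ times an element of a fixed bounded subset of $(\cS^s_t)_0$. By \eqref{Fdecay}, the sum of these numbers over $k$ is at most $C(a+1)(1+a^{-1})w^c_{t,s}(a)$, which is summable over $a=2^j$. The series therefore converges absolutely. Its sum is $\varphi$, because it converges to $\varphi$ in $L^2(\R)$. \qed

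\end{document}
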